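\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Nl}{N^\ell}
\newcommand{\Nr}{N^r}
\newcommand{\nl}{n^\ell}
\newcommand{\nr}{n^r}
\newcommand{\dl}{d^\ell}
\newcommand{\dr}{d^r}
\newcommand{\Ml}{M^\ell}
\newcommand{\Mr}{M^r}

\title{Two-Sided Fair Matching by a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Freeman, Micha, and Shah proved that a many-to-many market admits a complete matching that is envy-free up to one match for both sides, in the stochastic dominance sense (SD-DEF1), if the agents on each side share a ranking and the two sides have equal total capacity. We write down such a matching in closed form and verify it with one telescoping sum. The proof does not need the total capacities to be equal, and so it confirms a conjecture of the same authors. The same matching remains SD-DEF1 when the rankings on each side are only single-peaked.
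\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a department must assign several mentors to each student and several students to each mentor. The students agree on a ranking of the mentors, and the mentors agree on a ranking of the students. Letting the students choose in turns spreads the best mentors evenly among them, but may hand all of the best students to a single mentor. Letting the mentors choose creates the opposite problem. The department would like to treat both groups fairly at once.

Freeman, Micha, and Shah~\cite{FMS21} formalized this goal by imposing \emph{envy-freeness up to one good} (EF1)~\cite{LMMS04,Bud11} on each side of the market. The ordinal form of their requirement, SD-DEF1, cannot always be met by a \emph{complete} matching, that is, by one that exhausts the capacity of a side. Their main positive result~\cite[Theorem~2]{FMS21} is that it can be met, efficiently, if each side has a common ranking and the two sides have the same total capacity.

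Their proof has three stages. When each side has $n$ agents of degree $d$ and $\gcd(n,d)=1$, they run round robin in an order built from the inverse of $d$ modulo $n$, and show that the two sides receive the same family of bundles. When $\gcd(n,d)=g>1$, they assemble $g^2$ such matchings as blocks and check fairness across blocks. When the sides differ in size, they pad one side with dummy agents and check that deleting them leaves the right degrees and preserves fairness.

\paragraph{Our contributions.} We replace all three stages with one formula. Number the agents on each side $0,1,2,\ldots$ from best to worst, let $\rho$ be the fraction of all pairs that a complete matching contains, and match $i$ with $j$ exactly when
\[
\floor{(i+j+1)\rho} > \floor{(i+j)\rho}.
\]
The number of partners that an agent has among her $t$ favorites is then a telescoping sum. Its value gives fairness for both sides, the degree constraints, and completeness (Theorem~\ref{thm:identical}). The proof uses no reduction and no outside result.

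The argument also proves more than the original theorem. First, it allows unequal total capacities, including a case left as a conjecture in~\cite[end of Section~3.2]{FMS21}. Second, it allows the agents on a side to disagree, as long as their rankings are single-peaked (Theorem~\ref{thm:single-peaked}).

\paragraph{Related work.} The closest work is that of Freeman et al.~\cite{FMS21}. In their coprime case, our formula describes one of the matchings that their algorithm can return, as we check in Section~\ref{sec:identical}. EF1 under two-sided preferences has also been studied for repeated matching~\cite{GKP20} and for many-to-one matching~\cite{IKSS23,IKKS+25}.

The sequence $\floor{(k+1)\rho}-\floor{k\rho}$ is the classical \emph{mechanical word} of slope $\rho$. The fact that its blocks of equal length have sums differing by at most one goes back to Morse and Hedlund~\cite{MH40}, and the telescoping proof of this fact is standard~\cite[Chapter~2]{Lot02}. The matrix whose rows are successive shifts of such a word is also known: Shallit and Vukusic~\cite{SV26} study the sums of its rectangular blocks for irrational slopes. Our contribution is the observation that this matrix, with a rational slope, solves the matching problem.

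Another route to Theorem~\ref{thm:identical} goes through matrix rounding. Doerr et al.~\cite[Theorem~1]{DFKO06} show that any matrix with entries in $[0,1)$ can be efficiently rounded to a binary matrix with error less than one on every initial segment of every row and column; see also Knuth~\cite{Knu95}. Budish et al.~\cite{BCKM13} prove a more general rounding theorem and apply it to fair two-sided matching. Applied to the constant matrix with entries $\rho$, these results give the same bounds on initial segments as our formula, and thus imply Theorem~\ref{thm:identical}. In that derivation, however, the work is done by the rounding theorem, whose proofs use network flows or repeated rounding along cycles. We need neither. Our formula also has error less than one on \emph{every} interval of a row or column. This is what Theorem~\ref{thm:single-peaked} uses, and it is unattainable for general matrices~\cite[Section~1.3]{DFKO06}.

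\section{Preliminaries}\label{sec:prelims}

We use the model and notation of~\cite{FMS21}. Write $[n]=\set{0,\ldots,n-1}$. The market has a left side $\Nl=[\nl]$ and a right side $\Nr=[\nr]$, regarded as disjoint. A left agent can have at most $\dl$ partners and a right agent at most $\dr$, where $\dl\le\nr$ and $\dr\le\nl$ are positive integers.\footnote{These two inequalities are implicit in~\cite[Theorem~2]{FMS21}. If $\nl\dl=\nr\dr$ and either one fails, a complete matching would need more than $\nl\nr$ pairs.}

A \emph{matching} is a matrix $M\in\set{0,1}^{\nl\times\nr}$. It gives $i\in\Nl$ the partners $\Ml_i=\set{j : M(i,j)=1}$ and gives $j\in\Nr$ the partners $\Mr_j=\set{i : M(i,j)=1}$. The \emph{degree} of an agent is her number of partners. The matching is \emph{valid} if no degree exceeds its bound. It is \emph{complete} if it is valid and contains $\min\set{\nl\dl,\nr\dr}$ pairs or, equivalently, if it is valid and all agents on some side attain their bound.

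Every agent has a strict ranking of the opposite side. A \emph{top set} of an agent consists of the first $t$ agents in her ranking, for some $t$. A side has \emph{identical ordinal preferences} if all of its agents have the same ranking.

\begin{definition}[SD-DEF1~\cite{FMS21}]
A matching $M$ is \emph{SD-EF1 over $\Nl$} if
\[
|\Ml_i\cap T| \ge |\Ml_{i'}\cap T|-1
\]
for all $i,i'\in\Nl$ and every top set $T$ of $i$. Exchanging the sides defines SD-EF1 over $\Nr$. A matching with both properties is \emph{SD-DEF1}.
\end{definition}

\section{Double Envy-Freeness Up To One Match}\label{sec:envy-free}

Section~\ref{sec:identical} gives the construction and the entire proof of the main theorem. Section~\ref{sec:single-peaked} shows that the same construction is fair on a larger domain of preferences.

\subsection{Identical Ordinal Preferences}\label{sec:identical}

Theorem~2 of~\cite{FMS21} is the case $\nl\dl=\nr\dr$ of the following statement.

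\begin{theorem}\label{thm:identical}
If each side has identical ordinal preferences, then there is a complete SD-DEF1 matching, and $O(\nl\nr)$ arithmetic operations suffice to compute one.
\end{theorem}

\begin{proof}
Number the agents on each side from best to worst according to the other side's ranking, so that every top set has the form $[t]$. Define
\begin{equation}\label{eq:matching}
\rho=\min\set{\frac{\dl}{\nr},\frac{\dr}{\nl}}
\qquad\text{and}\qquad
M(i,j)=\floor{(i+j+1)\rho}-\floor{(i+j)\rho}.
\end{equation}
Each entry takes $O(1)$ arithmetic operations, and equals $0$ or $1$ because $0\le\rho\le1$.

Since $M(i,j)$ depends only on $i+j$, the number of partners that agent $k$, on either side, has in the top set $[t]$ is
\begin{equation}\label{eq:telescope}
\sum_{p=0}^{t-1}\Bigl(\floor{(k+p+1)\rho}-\floor{(k+p)\rho}\Bigr)
=\floor{k\rho+t\rho}-\floor{k\rho}
\in\bigl\{\floor{t\rho},\ceil{t\rho}\bigr\}.
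\end{equation}
The last step uses $\floor{x}+\floor{y}\le\floor{x+y}\le\floor{x}+\ceil{y}$. The two possible values do not depend on $k$ and differ by at most one, so $M$ is SD-DEF1.

Now take $[t]$ to be the whole opposite side. By~\eqref{eq:telescope}, left degrees are at most $\ceil{\nr\rho}\le\dl$ and right degrees are at most $\ceil{\nl\rho}\le\dr$, so $M$ is valid. Finally, $\nr\rho=\dl$ or $\nl\rho=\dr$. By~\eqref{eq:telescope} again, all left degrees equal $\dl$ or all right degrees equal $\dr$, so $M$ is complete.
\end{proof}

When $\nl\dl<\nr\dr$, Freeman et al.\ ask for an SD-DEF1 matching in which every left degree is $\dl$ and every right degree is $\floor{\nl\dl/\nr}$ or $\ceil{\nl\dl/\nr}$. They note that their dummy agents give one if $\nl\le\nr$, and conjecture that one exists for $\nl>\nr$ as well. Here $\rho=\dl/\nr$, so~\eqref{eq:telescope} gives exactly these degrees, and the conjecture holds. The next example lies in the conjectured range.

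\begin{example}\label{ex:matching}
Let $\nl=6$, $\nr=5$, $\dl=2$, and $\dr=3$. Then $\rho=2/5$, and the sequence $\floor{(k+1)\rho}-\floor{k\rho}$ repeats the block $0,0,1,0,1$. Row $i$ of $M$ reads this sequence from position $i$, and column $j$ reads it from position $j$:
\[
M=\begin{pmatrix}
0&0&1&0&1\\
0&1&0&1&0\\
1&0&1&0&0\\
0&1&0&0&1\\
1&0&0&1&0\\
0&0&1&0&1
\end{pmatrix}.
\]
Every row sums to $2$, and every column sums to $2$ or $3$. As $3\rho=6/5$, every agent on either side has one or two partners among her three favorites.
\end{example}

Although the proof does not need it, we record how~\eqref{eq:matching} relates to round robin. Suppose that $\nl=\nr=n$, $\dl=\dr=d$, and $\gcd(n,d)=1$. Then $M(i,j)=1$ exactly when $n$ divides $(i+j)d+1+t$ for some $t\in[d]$, that is, when
\[
i\equiv -d^{-1}-(jd+t)\,d^{-1} \pmod n \qquad\text{for some } t\in[d].
\]
This is the output of Algorithm~2 of~\cite{FMS21} with its parameters set to $a\equiv-d^{-1}$ and $x=n-d$. That description requires $d$ to be invertible modulo $n$ and the sides to have equal size. Formula~\eqref{eq:matching} requires neither, which is why the blocks and the dummy agents disappear.

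\subsection{Single-Peaked Preferences}\label{sec:single-peaked}

An \emph{interval} is a set of consecutively numbered agents. A side has \emph{single-peaked} preferences~\cite{Bla48} if the opposite side has a numbering, called the \emph{axis}, under which every top set of every agent is an interval. Its preferences are \emph{single-peaked on a circle}~\cite{PL20} if, under some axis, every top set is an interval or the complement of one. Identical preferences are single-peaked, with the common ranking as the axis.

\begin{theorem}\label{thm:single-peaked}
If each side has single-peaked preferences and the agents are numbered along the axes, then the matching~\eqref{eq:matching} is complete and SD-DEF1. When $\nl\dl=\nr\dr$, the same holds for preferences that are single-peaked on a circle.
\end{theorem}

\begin{proof}
Completeness does not involve the preferences, so it holds as in Theorem~\ref{thm:identical}. The identity~\eqref{eq:telescope} is true for every integer $k$. With $k+s$ in place of $k$, it says that agent $k$ has $\floor{t\rho}$ or $\ceil{t\rho}$ partners in the interval $\set{s,\ldots,s+t-1}$. Hence, for any two agents on the same side, their numbers of partners in any interval differ by at most one. This proves the first claim.

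If $\nl\dl=\nr\dr$, then completeness forces all agents on a side to have the same degree. Subtracting from this common degree extends the comparison to complements of intervals, which proves the second claim.
\end{proof}

For this particular matching, the second claim does need its hypothesis. In Example~\ref{ex:matching}, right agent $2$ has two partners in $\set{5,0}$, while right agent $0$ has none.

\section{Discussion}

With a common ranking on each side, SD-DEF1 asks for a binary matrix whose rows have nearly equal prefix sums and whose columns do too. Letting the entries depend only on $i+j$ turns both demands into one demand on a single sequence, and the mechanical word meets it.

Some restriction on preferences is unavoidable, since a complete SD-DEF1 matching can fail to exist even when one side has a common ranking~\cite[Theorem~1]{FMS21}. Theorem~\ref{thm:single-peaked} shows that existence is nevertheless compatible with disagreement on both sides. We leave open which other preference domains guarantee existence, and in particular whether preferences that are single-peaked on a circle do so when the total capacities differ.

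\end{document}
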